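\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Kt}{\widetilde{K}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{A short computation of the Hodge numbers of O'Grady's sixfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that O'Grady's six dimensional irreducible holomorphic symplectic manifold has no odd cohomology because its exceptional divisor has none. We then obtain its Hodge numbers from the equation $4116-23h^{3,1}=60m^3$, where $m$ is rational.
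\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Mongardi, Rapagnetta and Sacc\`a \cite{MRS} that determines the Hodge diamond of O'Grady's sixfold.

A compact K\"ahler manifold $X$ is called irreducible holomorphic symplectic (IHS) if it is simply connected and $H^0(X,\Omega^2_X)$ is spanned by a symplectic form. Three deformation classes are known in dimension six. The K3$^{[3]}$--type and the generalized Kummer type go back to Beauville \cite{Bea}. The third, called OG6, is the class of a symplectic resolution $f:\Kt\to K$ constructed by O'Grady \cite{OG2}, where $K$ is an Albanese fiber of a singular moduli space of sheaves on an abelian surface. O'Grady proved that $b_2(\Kt)=8$. Rapagnetta \cite{Rap} then found that the Euler characteristic is $1920$ and that the Fujiki constant is $60$.

We know of two earlier computations of the Hodge numbers. In \cite{MRS}, a double cover of $K$ is constructed, first locally and then globally, and is shown to be birational to a manifold of K3$^{[3]}$--type. The covering involution is then followed through several blow ups, and its action on cohomology is found from Markman's results on monodromy. Wu \cite{Wu} instead compares the decomposition theorems of two Lagrangian fibrations, using the method of Ng\^o strings from \cite{dCRS}. The finer description of the cohomology of OG6 in \cite{GKLR} takes the Hodge numbers as an input.

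Our proof uses no auxiliary variety and has two steps. First, the exceptional divisor $E$ of $f$ maps onto the quotient of an abelian fourfold by $\pm1$, and the fibers are lines and quadrics. Hence $E$ has no odd cohomology, and the pairing $\int_{\Kt}[E]\,\alpha\beta$ on $H^5(\Kt)$ is zero. But on an IHS manifold such a pairing is nondegenerate whenever the divisor has nonzero Beauville--Bogomolov square. So $H^5(\Kt)=0$, and all the odd cohomology vanishes.

After this, standard relations leave only one unknown, $h^{3,1}$, and it lies between $0$ and $98$. The second step is arithmetic. A general formula of Hitchin and Sawon \cite{HS} shows that $5760\int\sqrt{\td}$ is the Fujiki constant times the cube of a rational number $m$. By Riemann--Roch this reads
\[
4116-23\,h^{3,1}=60\,m^3,
\]
and the only solution in the given range is $h^{3,1}=12$, $m=4$. We thus recover the main result of \cite{MRS}.

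\begin{thm}\label{thm:intro}
An IHS manifold of type OG6 has no rational cohomology in odd degree. In even degree its Hodge diamond is
\[
\begin{array}{ccccccc}
 & & & h^{0,0}=1 & & & \\
 & & h^{2,0}=1 & h^{1,1}=6 & h^{0,2}=1 & & \\
 & h^{4,0}=1 & h^{3,1}=12 & h^{2,2}=173 & h^{1,3}=12 & h^{0,4}=1 & \\
h^{6,0}=1 & h^{5,1}=6 & h^{4,2}=173 & h^{3,3}=1144 & h^{2,4}=173 & h^{1,5}=6 & h^{0,6}=1 \\
 & h^{6,2}=1 & h^{5,3}=12 & h^{4,4}=173 & h^{3,5}=12 & h^{2,6}=1 & \\
 & & h^{6,4}=1 & h^{5,5}=6 & h^{4,6}=1 & & \\
 & & & h^{6,6}=1. & & &
\end{array}
\]
\end{thm}

The Chern numbers come out of the same computation (Corollary \ref{cor:chern}). The first step also applies to O'Grady's tenfold (Remark \ref{rem:og10}).

All the results quoted in the proof are older than \cite{MRS}. The description of $f$, the values of $b_2$ and of the Euler characteristic, and Salamon's relation are used there as well, and we deduce the even Betti numbers from them in the same way. Our two additional inputs are the Hitchin--Sawon formula, valid on every IHS manifold, and the Fujiki constant. The latter is needed only modulo cubes, and Remark \ref{rem:fujiki} obtains that much in a few lines.

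The nondegeneracy in the first step is a special case of results of Verbitsky \cite{Ver} and Looijenga--Lunts \cite{LL}. We prove it directly, by the deformation argument commonly used for Fujiki's relation. The idea of restricting Betti numbers through the rationality implicit in the Hitchin--Sawon formula was used for fourfolds by Debarre, Huybrechts, Macr\`i and Voisin \cite{DHMV}. The Riemann--Roch identities for sixfolds are in Sawon's thesis \cite{Saw}, and Fu, Wang, Wang and Zheng \cite{FWWZ} recently used the resulting expression for $5760\int\sqrt{\td}$ to bound $b_2$.

Section \ref{sec:reso} collects what we need about O'Grady's resolution and treats the exceptional divisor. Section \ref{sec:odd} proves the vanishing of the odd cohomology, and Section \ref{sec:hodge} computes the Hodge numbers.

\subsection*{Notations}
Cohomology has rational coefficients unless others are indicated. For an IHS manifold $X$ of dimension $2n$, we write $q$ for the Beauville--Bogomolov form on $H^2(X,\Z)$, and $q(x)=q(x,x)$. We use the following basic facts \cite{Bea}, \cite{Fuj}.
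\begin{enumerate}
\item[(a)] There is a rational number $c_X>0$, the Fujiki constant, such that $\int_Xx^{2n}=c_X\,q(x)^n$ for all $x\in H^2(X,\R)$.
\item[(b)] The real plane $\Pi_X=(H^{2,0}\oplus H^{0,2})\cap H^2(X,\R)$ is positive definite for $q$. Its orthogonal complement is $H^{1,1}(X,\R)$, which has signature $(1,b_2-3)$.
\item[(c)] (Local Torelli.) As $X'$ runs over the small deformations of $X$, the planes $\Pi_{X'}$ fill an open subset of the Grassmannian of planes in $H^2(X,\R)$.
\item[(d)] $h^{p,0}=1$ for even $p\le 2n$, and $h^{p,0}=0$ for odd $p$. The symplectic form gives $\Omega_X^p\cong\Omega_X^{2n-p}$, so that $h^{p,r}=h^{2n-p,r}$.
\end{enumerate}

\section{The resolution}\label{sec:reso}

Let $A$ be the Jacobian of a genus two curve, with $NS(A)=\Z\Theta$. Let $K$ be the projective variety parametrizing semistable sheaves on $A$ with Mukai vector $(2,0,-2)$, trivial determinant, and second Chern class summing to $0\in A$. O'Grady constructs a projective IHS sixfold $\Kt$ and a birational morphism
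\[
f:\Kt\longrightarrow K .
\]
By definition, the manifolds of type OG6 are the IHS manifolds deformation equivalent to $\Kt$.

\begin{thm}[{\cite[Theorem 1.4]{OG2}, \cite[Theorems 2.2.3 and 3.5.1]{Rap}}]\label{thm:known}
We have $b_2(\Kt)=8$, $\chi_{top}(\Kt)=1920$ and $c_{\Kt}=60$.
\end{thm}

Let $\Sigma\subset K$ be the strictly semistable locus, and let $E=f^{-1}(\Sigma)$, with its reduced structure. We need two features of the construction. They are found in \cite[\S 2]{OG2}, which builds on \cite[\S 2]{OG1}; see also \cite[\S 1.1]{Rap} and \cite{LS}.
\begin{enumerate}
\item The points of $\Sigma$ are the polystable sheaves $(I_x\otimes L)\oplus(I_{-x}\otimes L^{-1})$, with $(x,L)\in A\times A^\vee$. Thus $\Sigma$ is homeomorphic to $(A\times A^\vee)/\pm1$. We denote by $\Omega\subset\Sigma$ the image of the $2$--torsion points.
\item $E$ is a divisor. The fiber of $f$ is $\P^1$ over a point of $\Sigma\setminus\Omega$, and is a smooth three dimensional quadric over a point of $\Omega$.
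\end{enumerate}

\begin{lem}\label{lem:E}
The odd cohomology of $E$ vanishes, and the class $e=[E]\in H^2(\Kt)$ satisfies $q(e)<0$.
\end{lem}

\begin{proof}
Since $-1$ acts on $H^k(A\times A^\vee)$ as $(-1)^k$, the space $\Sigma$ has no odd cohomology. Neither does the finite set $\Omega$.

Let $g:E\to\Sigma$ be the restriction of $f$, and let $\eta\in H^2(E)$ be an ample class. Each fiber $F$ of $g$ has cohomology ring $\Q[\eta]/(\eta^{\dim F+1})$. By proper base change, $R^jg_*\Q=0$ for $j$ odd and for $j>6$, and the morphism $\Q_\Sigma\to R^{2i}g_*\Q$ defined by $\eta^i$ is surjective on every stalk. Therefore
\[
R^0g_*\Q\cong R^2g_*\Q\cong\Q_\Sigma,\qquad R^4g_*\Q\cong R^6g_*\Q\cong\Q_\Omega .
\]
So $H^i(\Sigma,R^jg_*\Q)=0$ unless $i$ and $j$ are both even, and the Leray spectral sequence gives the first claim.

Let $\lambda\in H^2(\Kt)$ be the pull back of an ample class on $K$. Then $\int\lambda^6>0$, while $\int\lambda^5e=0$ because $\dim\Sigma=4$. The constant and linear terms of the identity $\int(\lambda+te)^6=c_{\Kt}\,q(\lambda+te)^3$ give $q(\lambda)>0$ and $q(\lambda,e)=0$. As $e$ is a nonzero class of type $(1,1)$, fact (b) yields $q(e)<0$.
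\end{proof}

\section{The odd cohomology}\label{sec:odd}

The following lemma says that, next to the middle degree, hard Lefschetz holds for every class of nonzero square.

\begin{lem}\label{lem:lefschetz}
Let $X$ be an IHS manifold of dimension $2n$, and let $x\in H^2(X,\R)$ satisfy $q(x)\neq0$. Then the bilinear form
\[
B_x(\alpha,\beta)=\int_Xx\,\alpha\,\beta
\]
on $H^{2n-1}(X,\R)$ is nondegenerate.
\end{lem}

\begin{proof}
We may assume that $d=b_{2n-1}(X)$ is positive. Fix a basis of $H^{2n-1}(X,\R)$ and set $P(x)=\det B_x$. This is a homogeneous polynomial of degree $d$ on $H^2(X,\R)$. By the hard Lefschetz theorem it is nonzero at K\"ahler classes. It therefore suffices to show that $P^2$ is a constant multiple of $q^d$.

Let $X'$ be a small deformation of $X$, and let $z\in U(1)$ act on $H^{p,r}(X')$ by $z^{p-r}$. This defines an action on $H^*(X,\R)$ by graded ring automorphisms, which is trivial in top degree. Its determinant on the real vector space $H^{2n-1}(X,\R)$ is $1$, since $U(1)$ is compact and connected. Hence $P(z\cdot x)=P(x)$.

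On $H^2(X,\R)$ the action rotates the plane $\Pi_{X'}$ and fixes its orthogonal complement. If $u,v$ is a basis of $\Pi_{X'}$, the infinitesimal generator is thus a nonzero multiple of $x\mapsto q(u,x)v-q(v,x)u$. The invariance of $P$ gives
\[
q(u,x)\,\partial_vP(x)=q(v,x)\,\partial_uP(x)\qquad\text{for all }x.
\]
By fact (c) this holds for a nonempty open set of pairs $(u,v)$. Both sides are bilinear in $(u,v)$, so it holds for all pairs. Taking $u=x$ and applying Euler's identity, we get
\[
q(x)\,\partial_vP(x)=d\cdot q(v,x)\,P(x).
\]
Since $\partial_vq(x)=2q(v,x)$, this says that every derivative of the rational function $P^2/q^d$ is zero.
\end{proof}

\begin{prop}\label{prop:odd}
The odd Betti numbers of $\Kt$ vanish.
\end{prop}

\begin{proof}
By Lemma \ref{lem:E}, every class in $H^5(\Kt,\R)$ restricts to zero on $E$. Hence
\[
B_e(\alpha,\beta)=\int_E\alpha|_E\,\beta|_E=0\qquad\text{for all }\alpha,\beta\in H^5(\Kt,\R).
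\]
On the other hand $q(e)\ne0$, so $B_e$ is nondegenerate by Lemma \ref{lem:lefschetz}. It follows that $b_5=0$. Hard Lefschetz gives $b_1\le b_3\le b_5$, and Poincar\'e duality accounts for the remaining odd degrees.
\end{proof}

\begin{rem}\label{rem:og10}
For O'Grady's tenfold \cite{OG1}, the resolution has the same fibers, $\Sigma$ is $\Sym^2(S^{[2]})$ for a K3 surface $S$, and $\Omega\cong S^{[2]}$ is the diagonal. Neither space has odd cohomology. The proofs of Lemma \ref{lem:E} and Proposition \ref{prop:odd} therefore apply, with $H^9$ in place of $H^5$. This reproves the vanishing of the odd Betti numbers of OG10, established in \cite{dCRS}, which is the starting point for the computation of its cohomology in \cite{GKLR}.
\end{rem}

\section{The Hodge numbers}\label{sec:hodge}

The even Betti numbers now follow as in \cite{MRS}.

\begin{prop}\label{prop:betti}
We have $b_4(\Kt)=199$ and $b_6(\Kt)=1504$.
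\end{prop}

\begin{proof}
For an IHS sixfold, Salamon's relation \cite[Theorem 4.1]{Sal} reads $b_6=6b_4-16b_3+30b_2+70$. By Theorem \ref{thm:known} and Proposition \ref{prop:odd} we have
\[
b_6=6b_4+310,\qquad 1920=2(1+8+b_4)+b_6,
\]
and these equations have the stated solution.
\end{proof}

Set $h=h^{3,1}(\Kt)$. Since $199=2+2h+h^{2,2}$, we know that
\begin{equation}\label{eq:range}
0\le h\le 98 .
\end{equation}
To find $h$, we evaluate the characteristic number
\[
N:=5760\int_{\Kt}\sqrt{\td}
\]
in two ways. Below, $c_i$ denotes the $i$--th Chern class of $\Kt$.

\begin{lem}\label{lem:RR}
We have $\int c_2c_4=4800+240h$, $\int c_2^3=28128+216h$, and $N=4116-23h$.
\end{lem}

\begin{proof}
The tangent bundle is self-dual, so its odd Chern classes vanish. The usual expansions become
\begin{align*}
\ch(\Omega^1_{\Kt})&=6-c_2+\frac{c_2^2-2c_4}{12}-\frac{c_2^3-3c_2c_4+3c_6}{360},\\
\td&=1+\frac{c_2}{12}+\frac{3c_2^2-c_4}{720}+\frac{10c_2^3-9c_2c_4+2c_6}{60480},\\
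\sqrt{\td}&=1+\frac{c_2}{24}+\frac{7c_2^2-4c_4}{5760}+\frac{31c_2^3-44c_2c_4+16c_6}{967680}.
\end{align*}
The Hirzebruch--Riemann--Roch theorem then gives
\[
\chi(\mathcal O_{\Kt})=\frac1{60480}\int(10c_2^3-9c_2c_4+2c_6),\qquad
\chi(\Omega^1_{\Kt})=6\chi(\mathcal O_{\Kt})-\frac1{240}\int(c_2c_4+2c_6).
\]
By Theorem \ref{thm:known} and fact (d), we have $\int c_6=1920$, $\chi(\mathcal O_{\Kt})=4$ and $h^{1,5}=h^{5,1}=h^{1,1}=6$. By Proposition \ref{prop:odd},
\[
\chi(\Omega^1_{\Kt})=-h^{1,1}-h^{1,3}-h^{1,5}=-12-h .
\]
The formula for $\chi(\Omega^1_{\Kt})$ now yields $\int c_2c_4$, and the formula for $\chi(\mathcal O_{\Kt})$ yields $\int c_2^3$. Finally, since $967680=168\cdot5760$,
\[
168\,N=31(28128+216h)-44(4800+240h)+16\cdot1920=168\,(4116-23h).\qedhere
\]
\end{proof}

For the second evaluation, we recall the theorem of Hitchin and Sawon \cite[formula (1)]{HS}. Let $X$ be an IHS manifold of dimension $2n$, let $\omega$ be a K\"ahler class, and let $R$ be the curvature of the Ricci--flat metric in that class. Then
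\begin{equation}\label{eq:HS}
\int_X\sqrt{\td}=\frac{1}{(192\pi^2n)^n}\,\frac{\|R\|^{2n}}{(\vol X)^{n-1}},
\end{equation}
where (see \cite[\S 3]{HS})
\[
\|R\|^2=\frac{8\pi^2}{(2n-2)!}\int_Xc_2\,\omega^{2n-2},\qquad \vol X=\frac1{(2n)!}\int_X\omega^{2n}.
\]

\begin{lem}\label{lem:cube}
There is a rational number $m$ such that $N=60m^3$.
\end{lem}

\begin{proof}
Take for $\omega$ the class of an ample line bundle on $\Kt$, so that $\int\omega^6=60\,q(\omega)^3$ by Theorem \ref{thm:known}. Formula \eqref{eq:HS} with $n=3$ gives
\[
N=\frac{5760\cdot720^2}{1728^3}\,\frac{\left(\int c_2\,\omega^4\right)^3}{\left(\int\omega^6\right)^2}
=\Bigl(\frac56\Bigr)^3\,\frac{\left(\int c_2\,\omega^4\right)^3}{60^2\,q(\omega)^6}
=60\left(\frac{\int c_2\,\omega^4}{72\,q(\omega)^2}\right)^3 .
\]
Both $\int c_2\,\omega^4$ and $q(\omega)$ are integers.
\end{proof}

Comparing the two lemmas finishes the proof.

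\begin{thm}\label{thm:main}
The Betti numbers $b_0,\dots,b_{12}$ of an IHS manifold of type OG6 are
\[
1,\ 0,\ 8,\ 0,\ 199,\ 0,\ 1504,\ 0,\ 199,\ 0,\ 8,\ 0,\ 1,
\]
and its Hodge numbers are those listed in Theorem \ref{thm:intro}.
\end{thm}

\begin{proof}
These numbers are constant in smooth families of compact K\"ahler manifolds, so we may compute them on $\Kt$. The Betti numbers are given by Theorem \ref{thm:known} and Propositions \ref{prop:odd} and \ref{prop:betti}. By Lemmas \ref{lem:RR} and \ref{lem:cube},
\[
4116-23h=60m^3,\qquad m\in\Q .
\]
The cube of the denominator of $m$ divides $60$, so $m$ is an integer. By \eqref{eq:range},
\[
60\cdot3^3<1862\le60m^3\le4116<60\cdot5^3 .
\]
Hence $m=4$ and $23h=4116-3840=276$, that is, $h^{3,1}=12$. It follows that $h^{2,2}=199-2-24=173$. Fact (d) gives $h^{4,2}=h^{2,2}=173$ and $h^{5,1}=h^{1,1}=6$, so
\[
h^{3,3}=1504-2(1+6+173)=1144 .
\]
Hodge symmetry and Serre duality supply the other entries.
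\end{proof}

Setting $h=12$ in Lemma \ref{lem:RR}, we also recover the Chern numbers found in \cite{MRS}.

\begin{cor}\label{cor:chern}
On a manifold of type OG6 one has $\int c_2^3=30720$, $\int c_2c_4=7680$ and $\int c_6=1920$.
\end{cor}

The final remark is not needed for the proof. It shows that our use of the Fujiki constant does not depend on the computation of the Beauville--Bogomolov lattice in \cite{Rap}, where the double cover of \cite{MRS} originates.

\begin{rem}\label{rem:fujiki}
Lemma \ref{lem:cube} only requires that $c_{\Kt}/60$ be a rational cube. By \cite[\S 2]{Rap}, the Mukai vector $(0,2\Theta,-2)$ gives a manifold $X$ of type OG6 with a fibration $X\to|2\Theta|\cong\P^3$. The fiber over a smooth curve $C$ is a translate of the abelian threefold $F=\ker(J(C)\to A)$. The principal polarization $\theta$ of $J(C)$ has type $(2,2)$ on the complementary abelian subvariety $A^\vee$. It therefore has type $(1,2,2)$ on $F$, and $\int_F\theta^3=24$.

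Let $\ell\in H^2(X)$ be the pull back of the hyperplane class, so that $q(\ell)=0$. Let $\lambda\in H^2(X)$ come from an ample determinant line bundle on the moduli space; it restricts on $F$ to $k\theta$ for some rational $k>0$. The coefficient of $t^3$ in $\int(\lambda+t\ell)^6=c_X\,q(\lambda+t\ell)^3$ gives $20\cdot24k^3=8c_X\,q(\lambda,\ell)^3$. Thus $c_{\Kt}=c_X=60\,(k/q(\lambda,\ell))^3$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bea} A. Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem{dCRS} M. A. de Cataldo, A. Rapagnetta and G. Sacc\`a, \emph{The Hodge numbers of O'Grady 10 via Ng\^o strings}, J. Math. Pures Appl. \textbf{156} (2021); arXiv:1905.03217.

\bibitem{DHMV} O. Debarre, D. Huybrechts, E. Macr\`i and C. Voisin, \emph{Computing Riemann--Roch polynomials and classifying hyper-K\"ahler fourfolds}, J. Amer. Math. Soc. \textbf{37} (2024), 151--185.

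\bibitem{FWWZ} J. Fu, B. Wang, S. Wang and Z. Zheng, \emph{A sharp bound for the second Betti number of hyperk\"ahler sixfolds}, arXiv:2610.15803.

\bibitem{Fuj} A. Fujiki, \emph{On the de Rham cohomology group of a compact K\"ahler symplectic manifold}, Adv. Stud. Pure Math. \textbf{10} (1987), 105--165.

\bibitem{GKLR} M. Green, Y.-J. Kim, R. Laza and C. Robles, \emph{The LLV decomposition of hyper-K\"ahler cohomology}, Math. Ann. \textbf{382} (2022); arXiv:1906.03432.

\bibitem{HS} N. Hitchin and J. Sawon, \emph{Curvature and characteristic numbers of hyperk\"ahler manifolds}, Duke Math. J. \textbf{106} (2001), 599--615; arXiv:math/9908114.

\bibitem{LS} M. Lehn and C. Sorger, \emph{La singularit\'e de O'Grady}, J. Algebraic Geom. \textbf{15} (2006), 753--770.

\bibitem{LL} E. Looijenga and V. Lunts, \emph{A Lie algebra attached to a projective variety}, Invent. Math. \textbf{129} (1997), 361--412.

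\bibitem{MRS} G. Mongardi, A. Rapagnetta and G. Sacc\`a, \emph{The Hodge diamond of O'Grady's six-dimensional example}, Compos. Math. \textbf{154} (2018), 984--1013; arXiv:1603.06731.

\bibitem{OG1} K. G. O'Grady, \emph{Desingularized moduli spaces of sheaves on a K3}, J. Reine Angew. Math. \textbf{512} (1999), 49--117.

\bibitem{OG2} K. G. O'Grady, \emph{A new six-dimensional irreducible symplectic variety}, J. Algebraic Geom. \textbf{12} (2003), 435--505; numbering as in arXiv:math/0010187.

\bibitem{Rap} A. Rapagnetta, \emph{Topological invariants of O'Grady's six dimensional irreducible symplectic variety}, Math. Z. \textbf{256} (2007), 1--34; numbering as in arXiv:math/0406026.

\bibitem{Sal} S. Salamon, \emph{On the cohomology of K\"ahler and hyper-K\"ahler manifolds}, Topology \textbf{35} (1996), 137--155.

\bibitem{Saw} J. Sawon, \emph{Rozansky--Witten invariants of hyperk\"ahler manifolds}, Ph.D. thesis, University of Cambridge, 1999.

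\bibitem{Ver} M. Verbitsky, \emph{Cohomology of compact hyperk\"ahler manifolds and its applications}, Geom. Funct. Anal. \textbf{6} (1996), 601--611.

\bibitem{Wu} B. Wu, \emph{Hodge numbers of O'Grady 6 via Ng\^o strings}, arXiv:2105.08545.

\end{thebibliography}

\end{document}
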